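\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright}}
\newcommand\prf{\noindent {\bf Proof :}}
\newcommand\bits{\{0,1\}}
\newcommand\nn{{\bits^n}}
\newcommand\nnn{{\bits^{n+1}}}
\newcommand\pp{\mathrm{P}}
\newcommand\np{\mathrm{NP}}
\newcommand\ee{\mathrm{E}}
\newcommand\sat{\mathrm{SAT}}
\newcommand\ext{\mathrm{Ext}}

\begin{document}

\title{A proof system against all uniform\\ proof complexity generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek conjectured that some p-time function adding one bit to the
length of its input is a proof complexity generator hard for all proof systems,
that is, that no infinite $\np$ set avoids its range. We refute the conjecture
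under a hardness hypothesis of the kind proposed by Korten and Santhanam. In
fact, under the hypothesis there is one proof system in which every uniform
generator has, at every length, a $\tau$-formula with a polynomial size proof.

The proof has two parts:
\begin{enumerate}
\item Unconditionally, a public random string allows one to certify, with
inverse polynomial error, a non-output of any circuit with $n$ inputs and $n+1$
outputs. Hence the conjecture fails relative to a random oracle.

\item Under the hypothesis, every $\pp^{\np}$ property shared by all but a
fraction $n^{-2}$ of strings has a deterministic p-time construction. For
example, one can construct strings of p-time bounded Kolmogorov complexity
$n - O(\log n)$, where $n - o(n)$ was known.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $C$ be a circuit with more outputs than inputs. For a string $y$ outside its
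range, the formula $\tau(C)_y$ is the canonical tautology expressing
$y \notin Rng(C)$. A sequence of such circuits, a {\em generator}, is {\em hard}
for a propositional proof system $P$ if for each polynomial bound only finitely
many of its $\tau$-formulas have $P$-proofs within the bound. Much of the theory
of generators is motivated by the following conjecture of Kraj\'{\i}\v{c}ek
\cite{Kra-dual,Kra-strong,Kra-inc,Kra-fdp}:
\begin{itemize}
\item {\em Some p-time function $g$ with $|g(x)| = |x|+1$ is hard for all proof
systems. Equivalently, every $\np$ set disjoint from $Rng(g)$ is finite.}
\end{itemize}
Truncating the output preserves hardness for all proof systems, so stretch by
one bit gives the weakest form of the uniform conjecture. The main candidate is
the gadget generator, cf.\ \cite{Kra-strong}. Another one, based on provability
in a first-order theory $T$, is the function $g_T$ of \cite{Kra-inc}.%
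\footnote{This candidate can be ruled out directly. Function $g_T$ either
outputs $\overline 0$ or rewrites a prefix of length $\le \log n$. Trying all
prefixes shows that the non-zero strings outside $Rng(g_T)$ form an infinite
set in $\pp$. By \cite[Thm.2.2]{Kra-inc} the answer to
\cite[Problem 2.4]{Kra-inc} is thus negative.}

Recent evidence points in both directions. Ilango \cite{Ila} derived from
Rudich's demi-bit conjecture a {\em non-uniform} generator hard for all proof
systems; see also Ren, Wang and Zhong \cite{RWZ}, Li, Ren and Zhong \cite{LRZ},
and \cite[Sec.4]{Kra-fdp} on the prospect of making it uniform. On the other
hand, explicit strings of high time-bounded Kolmogorov complexity defeat uniform
generators of large stretch, cf.\ \cite{Kra-strong,RSW}. Korten and Santhanam
\cite{KS} constructed strings of complexity $\tilde\Omega(n)$, or even
$n - o(n)$, from strong forms of the time hierarchy theorem. Such strings may
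well lie in the range of a function that stretches by one bit only.

We use a hypothesis of the form proposed in \cite{KS}. Our exact version is
this.

\medskip
\noindent
{\bf Hypothesis (H):} {\em There is $0 < \epsilon < 1$ such that for every
time-constructible $T$ with $2^n \le T(n) \le 2^{2^{2^{O(n)}}}$
$$
Time(T) \ \not\subseteq\ \mbox{i.o.-}Time^{\sat}(T^\epsilon)/2^{\epsilon n}\ .
$$
That is, some $L \in Time(T)$ is computed correctly on only finitely many input
lengths by any algorithm that runs in time $T(n)^\epsilon$, queries $\sat$ and
takes $2^{\epsilon n}$ bits of advice.}

\medskip
\noindent
The case $T(n) = 2^n$ is a usual derandomization assumption. The other cases
say that a $\sat$ oracle and advice cannot speed up longer computations either.
The hypothesis does not mention proofs or generators, and it holds relative to
a random oracle $R$ (take $L := \{x \ |\ x0^{T(|x|)} \in R\}$).

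\begin{theorem} \label{main}
Assume (H). There is a propositional proof system $P$ such that for every p-time
function $g$ stretching each input by one bit:
\begin{enumerate}
\item for every $n \geq 1$ some formula $\tau(g)_y$ with $y \in \nnn$ has a
$P$-proof of size polynomial in $n$,
\item some $\np$ set disjoint from $Rng(g)$ contains a string of length $n+1$
for every $n \geq 1$.
\end{enumerate}
In particular, the conjecture is false.
\end{theorem}
As $P$ does not depend on $g$, even the weaker statement that each proof system
has its own hard p-time generator fails. If the demi-bit conjecture holds too
then, by \cite{Ila}, generators hard for all proof systems exist but none is
uniform.

Some hypothesis is to be expected, as an outright refutation would prove
$\mathrm{NEXP} \not\subseteq \pp/poly$.\footnote{Otherwise, by the easy witness
lemma \cite{IKW}, every infinite $\np$ set contains prefixes of truth tables of
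polylogarithmic size circuits. The function that reads its $n$ input bits as a
circuit and prints its first $n+1$ values then satisfies the conjecture.}
We also show that no relativizing proof can work with the usual derandomization
assumption alone (Theorem \ref{oracle}).

The difficulty is that $Rng(g)$ may contain half of all strings, so even a truly
random string is a wrong guess half of the time, while an $\np$ set avoiding the
range must never be wrong. In Section \ref{constr} we use nondeterminism to
lower the error from $1/2$ to any inverse polynomial. In Section \ref{down} we
show that (H) removes randomness completely once the error is that small.
Section \ref{back} combines the two.

Background in proof complexity can be found in \cite{prf}. Logarithms are binary
and the {\em density} of $W \subseteq \bits^r$ is $|W|/2^r$.

\section{The construction} \label{constr}

Nothing in this section uses (H). Let $f : \nn \rightarrow \nnn$ be any
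function. We do not know the size of its range, but we can complete the range to
a set whose size we do know. Define $S \subseteq \bits^{n+2}$ by
$$
S \ :=\ \{0y \ |\ y \in Rng(f)\} \ \cup\
\{10x \ |\ x \in \nn \wedge \exists x' < x\ f(x') = f(x)\}\ .
$$
Each $x \in \nn$ is either the least preimage of $f(x)$ or it is not. Inputs of
the first kind correspond bijectively to the first part of $S$, and inputs of
the second kind to the second part. Hence
\begin{equation} \label{size}
|S| = 2^n\ .
\end{equation}
Membership in $S$ has an $n$-bit {\em witness}, a preimage of $y$ or the string
$x'$, which is checked by at most two evaluations of $f$.

Fix a parameter $s \geq 1$ and put $w := 4^s$. A {\em key} is a pair
$\rho = (M,v)$, where $M$ is a matrix over $\mathbf F_2$ with $wn+s$ rows and
$w(n+2)$ columns, and $v \in \mathbf F_2^{wn+s}$. We identify a key with the
string of its entries. A {\em $\rho$-certificate for $y \in \nnn$} consists of:
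\begin{enumerate}
\item a tuple $z = (z_1, \dots, z_w) \in (\bits^{n+2})^w$ such that $Mz = v$,
\item an index $i$ such that $z_i = 0y$,
\item witnesses to $z_k \in S$ for all $k \neq i$.
\end{enumerate}
Call the key {\em reliable for $f$} if
\begin{itemize}
\item[(a)] some $y$ has a $\rho$-certificate, and
\item[(b)] no $z \in S^w$ satisfies $Mz = v$.
\end{itemize}

\begin{theorem} \label{key}
If $\rho$ is reliable for $f$ then no string in $Rng(f)$ has a
$\rho$-certificate. A uniformly random key is reliable for $f$ with probability
at least $1 - 2^{1-s}$.
\end{theorem}

\prf

The tuple $z$ in a certificate for some $y \in Rng(f)$ lies in $S^w$, and this
violates (b).

For a fixed $z$ the event $Mz = v$ has probability $2^{-wn-s}$. By (\ref{size})
we have $|S^w| = 2^{wn}$, so (b) fails with probability at most $2^{-s}$.

For (a) put $S' := \{0y \ |\ y \in \nnn \setminus Rng(f)\}$. This set is
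disjoint from $S$ and $|S'| \geq 2^n$. Let $Z$ be the set of tuples having one
coordinate in $S'$ and all others in $S$. Then $|Z| \geq w 2^{wn}$, and any
$z \in Z$ with $Mz = v$ yields a certificate. The number $X$ of such $z$ has
expectation $\mu \geq w 2^{-s} = 2^s$.

The events $Mz = v$ are pairwise independent: for $z \neq z'$ the vector
$M(z+z')$ is uniform, and $Mz + v$ is uniform for each fixed $M$. Thus the
variance of $X$ is at most $\mu$, and by Chebyshev's inequality $X = 0$ has
probability at most $1/\mu \le 2^{-s}$.

\qed

The hashing is that of Goldwasser and Sipser \cite{GS}, and the use of a known
total to infer non-membership from membership is familiar from Feigenbaum and
Fortnow \cite{FF} and Bogdanov and Trevisan \cite{BT}. The gain here comes from
the $w$ possible positions of the coordinate without a witness. A similar effect
drives the hat puzzle of Ebert, Merkle and Vollmer \cite{EMV}.

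\begin{corollary}
With probability $1$ the conjecture is false relative to a random oracle.
\end{corollary}

\prf

Fix an oracle machine running in time $n^k$ for $n \geq 2$. We may assume that
it computes, for every oracle, a function $g$ stretching by one bit. Put
$s := 2\lceil \log n \rceil + 1$ and, for large $n$, read a key $\rho_n$ from
the answers of the oracle on the first strings of length $n^k+1$. The key has
polynomial length and is independent of the restriction $g_n$ of $g$ to $\nn$.
So it is unreliable for $g_n$ with probability at most $n^{-2}$.

By the Borel--Cantelli lemma, almost surely all $\rho_n$ are reliable from some
$n_0$ on. The strings $y \in \nnn$, $n \geq n_0$, that have a
$\rho_n$-certificate then form an infinite $\np$ set (relative to the oracle)
disjoint from $Rng(g)$. There are only countably many machines.

\qed

\section{Down to one string} \label{down}

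Without an oracle we have to compute a reliable key. A pseudorandom generator
gives a list of keys most of which are reliable. That is not enough, because one
unreliable key can make a proof system unsound. We need a list of length one.

\begin{theorem} \label{explicit}
Assume (H). Let $p$ be a polynomial with non-negative integer coefficients and
let $U_n \subseteq \bits^{p(n)}$ be sets such that
$\{(1^{(n)}, u) \ |\ u \in U_n\} \in \pp^{\np}$ and $U_n$ has density at most
$n^{-2}$ for all large $n$. Then there is a p-time function $F$ such that
$$
F(1^{(n)}) \in \bits^{p(n)} \setminus U_n
$$
for all large $n$.
\end{theorem}
For example, (H) gives for each polynomial $t$ a p-time construction of $n$-bit
strings with $K^t$ complexity $n - O(\log n)$, and a p-time construction of
$n$-vertex graphs with no homogeneous set of size $\lceil 2 \log n \rceil$.

\bigskip

We shall need two known facts.

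\begin{lemma}[Impagliazzo--Wigderson \cite{IW}, Klivans--van Melkebeek
\cite{KvM}] \label{prg}
Assume that some language in $\ee$ requires $\sat$-oracle circuits of size
$2^{\Omega(n)}$ on all large lengths. Then there are maps
$G_t : \bits^{O(\log t)} \rightarrow \bits^t$, computable in time $t^{O(1)}$,
such that the acceptance probabilities of any $\sat$-oracle circuit of size
$\le t$ on a random input and on a random output of $G_t$ differ by at most
$1/t$.
\end{lemma}
The assumption follows from (H) with $T(n) = 2^n$: for small $\delta > 0$ a
circuit of size $2^{\delta n}$ can be given as advice and evaluated in time
$2^{\epsilon n}$.

\begin{lemma}[Guruswami--Umans--Vadhan \cite{GUV}] \label{guv}
For all $a \geq 2r$ and $e \geq 1$ there is a map
$\ext : \bits^a \times \bits^{r'} \rightarrow \bits^r$ with
$r' = O(\log a + e)$, computable in time polynomial in $a$ and $e$, with the
following property. If $V \subseteq \bits^a$ and $|V| \geq 2^{2r}$ then, for
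independent uniform $x \in V$ and $u \in \bits^{r'}$, the distribution of
$\ext(x,u)$ is within statistical distance $2^{-e}$ of the uniform one.
\end{lemma}

The argument will be run twice, on two {\em scales}. A scale is given by an
integer $d \geq 2$ and it assigns to each $j \geq 1$ the number $b := 2^j$ and a
number $\ell = \ell_j$:
\begin{itemize}
\item on the {\em dense} scale $\log \ell = b^d$,
\item on the {\em sparse} scale $\log \log \ell = b^d$.
\end{itemize}
Fix a scale. All objects below depend on $j$, and all claims about them are
meant for all sufficiently large $j$. An object is {\em feasible} if it can be
computed from $j$ in time $\ell^{O(1)}$, and {\em $\sat$-feasible} if this can
be done with a $\sat$ oracle. With $\epsilon$ from (H) put
$$
\eta := \epsilon/2 \ \ \mbox{ and }\ \ c := \lceil 2/\eta \rceil\ .
$$
Apart from Lemma \ref{prg}, the hypothesis is used only through the next lemma.

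\begin{lemma} \label{small}
Assume (H). Let $a = b^h$ or $a = (\log \ell)^h$, for a constant integer
$h \geq 1$. Suppose that $V \subseteq \bits^a$ has at most $2^{a^\eta}$ elements
and that an oracle-free circuit defining $V$ is $\sat$-feasible. Then there is a
feasible string $x \in \bits^a \setminus V$.
\end{lemma}

\prf

We first give each $x \in V$ a short name, as in \cite{BFL}. Read strings as
numbers. The product of all $|x - x'|$, $x' \in V \setminus \{x\}$, is less than
$2^{a|V|}$, so one of the first $a|V|$ primes, say $\pi$, does not divide it.
The pair $(\pi, x \bmod \pi)$ singles out $x$ in $V$ and it has
$O(a^\eta) \le a^\epsilon$ bits. Given $j$ and this pair, an algorithm with a
$\sat$ oracle can compute the circuit defining $V$ and then find $x$ by binary
search. This takes time at most $\ell^k$, for some constant $k$.

Write $a = 2^n$, so that $n = hj$ in the first case and $n = h \log\log \ell$ in
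the second. In both cases $j$ is easily computed from $n$. Take an integer
$K \geq \max(h, (k+1)/\epsilon)$ and define, respectively,
$$
T(n) := (\ell_{\lceil n/h \rceil})^K \ \ \mbox{ or }\ \
T(n) := 2^{K 2^{\lceil n/h \rceil}}\ .
$$
This is a time bound allowed in (H), and $T(n) = \ell^K$ for the length $n$
belonging to $j$. Let $L \in Time(T)$ be provided by (H) and let $x$ be the
truth table of $L$ on this length. It is computed in time $O(a \ell^K)$, so it
is feasible.

Whenever $x \in V$, the name of $x$ is an advice of at most $2^{\epsilon n}$
bits from which $L$ is decided on length $n$ in time
$\ell^{k+1} \le T(n)^\epsilon$ with a $\sat$ oracle. By (H) this happens for
only finitely many $j$.

\qed

The exponent $K$ is chosen after the algorithm for $V$ is fixed. So the lemma
can be applied any constant number of times in a row, each set $V$ depending on
the strings obtained earlier.

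Lemma \ref{small} avoids only tiny sets. The following objects turn two such
avoidances into the avoidance of a fairly dense set. For an integer $b \geq 2$
and $a := b^c$, a {\em $b$-table} is a function
$$
D : \bits^a \times \bits^b \rightarrow \bits^{b^2}\ ,
$$
written as a string of length $\sigma(b) := b^2 2^{a+b}$. Given
$W \subseteq \bits^{b^2}$, call $x \in \bits^a$ {\em heavy} if $D(x,z) \in W$
for at least $2a$ strings $z$. The table is {\em good} if for every $W$ of
density at most $2^{-b-1}$ fewer than $2^{b^2}$ strings are heavy.

\begin{lemma} \label{table}
A random $b$-table fails to be good with probability at most $2^{-2^{b^2}}$.
Tables that are not good form an $\np$ set, and a good $b$-table can be found in
time $2^{O(\sigma(b))}$.
\end{lemma}

\prf

Put $N := 2^{b^2}$. For a fixed $W$ each $x$ is heavy with probability at most
$\binom{2^b}{2a} 2^{-2a(b+1)} \le 2^{-2a}$, independently for different $x$.
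There are at most $2^N$ sets $W$ and at most $2^{aN}$ choices of $N$ strings
$x$. Hence the failure probability is at most $2^{N + aN - 2aN} \le 2^{-N}$.

As $N \le \sigma(b)$, a set $W$ witnessing the failure can be guessed and
checked in time polynomial in $\sigma(b)$. Exhaustive search through all $D$ and
$W$ gives the last claim.

\qed

A {\em target} is a set $W \subseteq \bits^r$ such that $1^{(r)}$ is feasible
and membership in $W$ is decidable, given $j$, in time $\ell^{O(1)}$ with a
$\sat$ oracle.

\begin{lemma} \label{core}
Assume (H), and assume that on the given scale a good $b$-table is feasible.
Then for every target $W \subseteq \bits^r$ of density at most $2^{-2b}$ there
is a feasible string in $\bits^r \setminus W$.
\end{lemma}

\prf

If a map $\Phi : \bits^{r'} \rightarrow \bits^r$ is computed by a feasible
circuit then $\Phi^{-1}(W)$ is again a target, and $\Phi$ sends a feasible
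string outside $\Phi^{-1}(W)$ to a feasible string outside $W$. We may therefore
replace $W$ and $r$ by $\Phi^{-1}(W)$ and $r'$; we call this {\em pulling back}
along $\Phi$. Note that once $r = O(\log \ell)$, the list of all elements of $W$
is $\sat$-feasible.

\begin{enumerate}
\item Set $W$ is defined by a $\sat$-oracle circuit of size $t = \ell^k \geq r$,
for a constant $k \geq 1$. Pull back along the first $r$ output bits of the map
$G_t$ from Lemma \ref{prg}. Now $r = O(\log \ell)$, and the density has grown by
at most $1/\ell \le 2^{-2b}$.

\item Suppose $r = O(\lambda)$, where $\lambda$ is $\log \ell$ or $b^d$. In both
cases $b \le \lambda \le \log \ell$. Put $a := \lambda^c$, so that
$2r \le \lambda^2 \le a^\eta$, and take $\ext$ from Lemma \ref{guv} with
$e := 2b$. Its seed length is $r' = O(\log \lambda + b)$, and thus
$2^{r'} \le \ell^{O(1)}$.

Let $V$ be the set of those $x \in \bits^a$ for which the density of
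$\{u \ |\ \ext(x,u) \in W\}$ exceeds the density of $W$ by more than $2^{-2b}$.
By Lemma \ref{guv}, $|V| < 2^{2r} \le 2^{a^\eta}$. A circuit defining $V$ is
$\sat$-feasible: it contains the list of elements of $W$ and tries all $u$.
Lemma \ref{small} gives a feasible $x \notin V$. Pull back along
$\ext(x, \cdot)$. Now $r = O(\log \lambda + b)$, and the density has grown by at
most $2^{-2b}$.

\begin{itemize}
\item On the dense scale do this once, with $\lambda = \log \ell = b^d$.
\item On the sparse scale do it with $\lambda = \log \ell$, getting
$r = O(b^d)$, and then once more with $\lambda = b^d$.
\end{itemize}
Either way we arrive at $r = O(b)$ and at density at most
$4 \cdot 2^{-2b} \le 2^{-b-1}$. Adding dummy bits we may assume $r = b^2$.

\item Let $D$ be the feasible good $b$-table and now put $a := b^c$. Fewer than
$2^{b^2} \le 2^{a^\eta}$ strings are heavy for $W$, and a circuit defining them
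is $\sat$-feasible. Lemma \ref{small} gives a feasible $x \in \bits^a$ that is
not heavy. The set
$$
\{z \in \bits^b \ |\ D(x,z) \in W\}
$$
then has fewer than $2b^c \le 2^{b^\eta}$ elements. As $x$ is feasible, a
circuit defining this set is $\sat$-feasible too. Lemma \ref{small} with $h = 1$
gives a feasible $z$ outside it. The string $D(x,z)$ is feasible and it is not
in $W$.
\end{enumerate}

\qed

Steps 1 and 2 are a variant of the shortening of seeds by Korten and Santhanam
\cite{KS}. What we add is step 3, which removes the seed altogether. A good
table is a form of a seedless condenser for a source with two blocks; for such
condensers see \cite{DMOZ,GLZ}.

\bigskip

\noindent
{\bf Proof of Theorem \ref{explicit}:}

To cover all lengths we need the dense scale, where exhaustive search for a good
table is too slow. So we first use the sparse scale to construct tables faster.

\medskip
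\noindent
{\bf Claim:} {\em There is a constant $d' \geq 2$ such that for every large
power of two $b'$ a good $b'$-table can be computed in time $2^{(b')^{d'}}$.}

\smallskip

Take the sparse scale with $d := c+1$. Then
$\sigma(b) = 2^{O(b^c)} \le \log \ell$, so by Lemma \ref{table} a good $b$-table
is feasible. Let $W$ consist of those $u \in \bits^\ell$ for which there is an
integer $b' \geq b$ such that $\sigma(b') \le \ell$ and the prefix of $u$ of
length $\sigma(b')$ is not a good $b'$-table. By Lemma \ref{table} this is a
target of density at most $\sum_{b' \geq b} 2^{-2^{(b')^2}} \le 2^{-2b}$. Lemma
\ref{core} provides feasible strings $u_j \notin W$.

Given a large $b' = 2^{j'}$, let $j$ be the least index with
$\sigma(b') \le \ell_j$. Then $j$ is large too, and $j \le j'$ because
$\sigma(b') \le \ell_{j'}$. Hence a prefix of $u_j$ is a good $b'$-table. It is
computed in time $\ell_j^{O(1)}$, and by the minimality of $j$
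$$
\log \ell_j = (\log \ell_{j-1})^{2^d} \le (\log \sigma(b'))^{2^d}
\le (b')^{O(1)}\ .
$$
This proves the claim.

\medskip

Now take the dense scale with $d := d'$. By the claim a good $b$-table is
feasible. Let $W$ consist of those $u \in \bits^{p(\ell_j)}$ whose prefix of
length $p(n)$ is in $U_n$ for some $n$ with $\ell_{j-1} < n \le \ell_j$. This is
a target of density at most
$$
\sum_{n > \ell_{j-1}} n^{-2} \ \le\ 1/\ell_{j-1} \ =\ 2^{-(b/2)^d}
\ \le\ 2^{-2b}\ .
$$
Lemma \ref{core} provides feasible strings $u_j \notin W$. Given $n$, find $j$
with $\ell_{j-1} < n \le \ell_j$ and let $F(1^{(n)})$ be the prefix of $u_j$ of
length $p(n)$. As $\ell_j = (\ell_{j-1})^{2^d} \le n^{2^d}$, function $F$ is
p-time.

\qed

\section{Back to proof systems} \label{back}

\noindent
{\bf Proof of Theorem \ref{main}:}

Fix a universal machine with polynomial overhead. Let $\mathcal C_q$ be the set
of circuits with more outputs than inputs that it prints within $q$ steps from a
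program of length less than $\lfloor \log q \rfloor$. There are fewer than $q$
such circuits, each has at most $q$ outputs, and they can be listed in time
polynomial in $q$. Adding dummy inputs, we view a circuit with $n+1$ outputs as
a map from $\nn$ to $\nnn$. This does not change its range.

Use the construction of Section \ref{constr} with
$s := 3\lceil \log q \rceil + 1$. Then $w = O(q^6)$, so keys and certificates
for all $C \in \mathcal C_q$ have length at most $p(q)$, for a fixed polynomial
$p$. For $u \in \bits^{p(q)}$ let $\rho_C(u)$ be the prefix of $u$ that has the
length of a key for $C$, and put
$$
U_q \ :=\ \{u \in \bits^{p(q)} \ |\ \rho_C(u) \mbox{ is not reliable for }
C, \mbox{ for some } C \in \mathcal C_q\}\ .
$$
Reliability is decided by two $\np$ queries, one for (a) and one for (b). By
Theorem \ref{key} the density of $U_q$ is at most $q 2^{1-s} \le q^{-2}$.
Theorem \ref{explicit} gives a p-time $F$ and a constant $q_0$ such that
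$F(1^{(q)}) \notin U_q$ for all $q \geq q_0$.

Define proof system $P$ by admitting two kinds of proofs:
\begin{enumerate}
\item Any Frege proof is a $P$-proof of its last formula.
\item A tuple $(1^{(q)}, C, y, \xi)$ is a $P$-proof of $\tau(C)_y$ if
$q \geq q_0$, $C \in \mathcal C_q$ and $\xi$ is a
$\rho_C(F(1^{(q)}))$-certificate for $y$.
\end{enumerate}
Proofs are checked in p-time. The system is complete because of the first kind
of proofs. It is sound by Theorem \ref{key}, as all keys it uses are reliable.
By condition (a), for every $q \geq q_0$ and every $C \in \mathcal C_q$ some
$\tau(C)_y$ has a $P$-proof of size $q^{O(1)}$.

Let $g$ be p-time and let $C_n$ be the canonical circuit computing it on $\nn$,
so that $\tau(g)_y = \tau(C_n)_y$. This circuit is printed in time $n^{O(1)}$ by
a program of length $O(\log n)$. Thus $C_n \in \mathcal C_{q(n)}$ for a
polynomial $q(n) \geq q_0$, and statement 1 follows. For statement 2 take the
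set of all $y \in \nnn$, $n \geq 1$, such that $(1^{(q(n))}, C_n, y, \xi)$ is a
$P$-proof for some $\xi$.

\qed

The proof used only that $C_n \in \mathcal C_q$ with $q$ polynomial in the
number $m$ of outputs. So the same $P$ defeats generators of arbitrary stretch
computed in time $m^{O(1)}$ with $O(\log m)$ bits of advice.

\bigskip

It is natural to ask whether the assumption of Lemma \ref{prg} could replace
(H). A proof of that would have to be non-relativizing.

\begin{theorem} \label{oracle}
There is an oracle relative to which the conjecture is true and some language in
$\ee$ requires $\sat$-oracle circuits of size $2^{\Omega(n)}$ on all large
lengths.
\end{theorem}

\prf

Fix strings $h_n$ of length $2^n$ and of plain Kolmogorov complexity at least
$2^n$. The oracle stores the bits of $h_n$ at queries of length
$2^n + n + O(1)$. It also stores the bits of a function $\gamma$ with
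$|\gamma(x)| = |x|+1$, queries about $\gamma(x)$ being longer than $x$. Let
$\Delta_\gamma(k)$ be the number of $x$ with $|x| \le k$ and
$\gamma(x) \neq \overline 0$. We shall keep $\Delta_\gamma(k) \le k$ for all
$k$.

Relative to the oracle, the language with truth tables $h_n$ is in $\ee$. A
circuit of size $t$ with gates for the relativized $\sat$ depends only on oracle
queries of length $\le t$, and this part of the oracle is described by $O(t^2)$
bits. If the circuit has truth table $h_n$ then $2^n \le O(t^2)$. This gives the
lower bound.

It remains to choose $\gamma$ so that its range meets all infinite $\np$ sets. A
{\em condition} is a triple $(\alpha, l, e)$ where function $\alpha$ is
$\overline 0$ on inputs longer than $l$, $\Delta_\alpha(k) \le k$ for all $k$,
and $\Delta_\alpha(l) \le l - e$. Its {\em class} consists of all $\gamma$ that
agree with $\alpha$ up to length $l$ and satisfy $\Delta_\gamma(k) \le k - e$
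for all $k \geq l$. Start with the zero function and $l = e = 0$, and treat the
nondeterministic p-time oracle machines $N$ one by one.

Given $(\alpha,l,e)$, take $l' > l$ such that for $n > l'$ each computation of
$N$ on an input of length $n+1$ makes fewer than $2^n$ queries. Then
$(\alpha, l', e+1)$ is a condition whose class is contained in the current one.
\begin{itemize}
\item If no member of its class makes $N$ accept a string longer than $l'+1$,
continue with this condition. The set accepted by $N$ will be finite.

\item Otherwise let a member $\beta$ make $N$ accept $y \in \nnn$, $n > l'$. Fix
an accepting computation, an $x \in \nn$ that it does not ask about, and
$l'' \geq n$ bounding the lengths of its queries. Let $\alpha'$ agree with
$\beta$ up to length $l''$ except that $\alpha'(x) := y$, and let it be
$\overline 0$ on longer inputs. For $k \geq l'$ we have
$\Delta_{\alpha'}(k) \le \Delta_\beta(k) + 1 \le k - e$. So $(\alpha', l'', e)$
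is a condition whose class is contained in that of $(\alpha,l,e)$. Continue with
it. Machine $N$ will accept $y$, and $y$ will be in the range.
\end{itemize}
The functions $\alpha$ converge to a function $\gamma$. It lies in all the
chosen classes, as each requirement defining a class concerns inputs of bounded
length only.

\qed

Theorem \ref{main} does not decide whether some p-time generator is hard for a
particular system such as Extended Frege. It does show that, under (H), a proof
of such hardness must use a property of the system that fails for some of its
extensions by a p-time set of tautologies.

Triply exponential time bounds entered the proof only through the sparse scale,
that is, only in the construction of good tables. This suggests the following.

\begin{problem}
Can a good $b$-table be constructed in time $2^{b^{O(1)}}$ unconditionally?
\end{problem}
If so, Theorems \ref{main} and \ref{explicit} would need (H) only for
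$T(n) \le 2^{2^{O(n)}}$.

\end{document}
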